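\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cs}{2^{\NN}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{remark}[theorem]{Remark}

\title{Ramsey-like theorems through null tests\\ and separable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Mimouni and Patey on infinite sets avoiding a finite pattern in a 2-coloring of pairs. The two lower bounds, on diagonal non-computability relative to~$\emptyset'$ and on probabilistic solutions, both follow from one lemma: such a set computes a null test which captures the columns of the coloring. No priority argument is needed. The characterization of the patterns whose avoidance preserves $\omega$ hyperimmunities is obtained from a construction which does not depend on the pattern, and which produces a set avoiding all the non-separable patterns at once.
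\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs ($\RT^2_2$) provides an infinite homogeneous set for each coloring $f : [\NN]^2 \to 2$. The computational content of this theorem and of its weakenings has been a central topic of reverse mathematics since the work of Jockusch~\cite{jockusch}; see Dzhafarov and Mummert~\cite{dm} for background. One way to weaken it is to ask only that some finite configuration be absent from the solution. For example, the Erd\H{o}s-Moser theorem ($\EM$) forbids the non-transitive triples.

Mimouni and Patey~\cite{mp} proved three main theorems about these weakenings: two lower bounds which hold for all configurations, and a characterization in terms of hyperimmunity. The purpose of this article is to give simpler proofs of all three, in full strength. We use no lemma from~\cite{mp}. Beyond elementary computability theory, we rely on the computably dominated basis theorem and on basic facts about Martin-L\"of randomness, which are stated where they are needed.

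\subsection{Ramsey-like theorems}

We write $f(x,y)$ for $f(\{x,y\})$ when $x<y$. A \emph{pattern} of size $\ell \geq 1$ is a map $p : [\ell]^2 \to 2$, where $\ell = \{0,\dots,\ell-1\}$. Given a coloring~$f$, a \emph{copy} of~$p$ is a set $\{x_0 < \dots < x_{\ell-1}\}$ with $f(x_i,x_j) = p(i,j)$ for all $i<j<\ell$. A set \emph{avoids}~$p$ if it contains no copy of~$p$. A \emph{sub-pattern} of~$p$ is a pattern which has a copy in the finite coloring~$p$. In particular, all embeddings respect the order of the vertices.

\begin{statement}
$\RT^2_2(p)$ is the problem whose instances are the colorings $f : [\NN]^2 \to 2$, and whose solutions are the infinite sets avoiding~$p$.
\end{statement}

These problems belong to the family of \emph{Ramsey-like theorems} introduced by Patey~\cite{moduli}. Call a function $g : \NN \to \NN$ \emph{$\emptyset'$-DNC} if there is no~$e$ with $\Phi_e^{\emptyset'}(e)\downarrow = g(e)$. The two lower bounds are the following.

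\begin{maintheorem}[Mimouni and Patey~\cite{mp}]\label{main:dnc}
For some computable coloring $f : [\NN]^2 \to 2$, each infinite set which avoids at least one pattern computes a $\emptyset'$-DNC function.
\end{maintheorem}

\begin{maintheorem}[Mimouni and Patey~\cite{mp}]\label{main:measure}
For some computable coloring $f : [\NN]^2 \to 2$, almost no oracle computes an infinite set which avoids at least one pattern.
\end{maintheorem}

The original proofs are two separate priority constructions with requirements indexed by patterns. The first uses restraints and fixpoint-free functions, and the second uses finite injury and the Lebesgue density theorem. Here, both theorems are deduced from Lemma~\ref{lem:test}, and neither coloring is defined with reference to patterns. The first avoids a few small clopen classes at each stage. The second is any computable approximation of a $\Delta^0_2$ random set.

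Several ingredients have precedents. The passage to a minimal avoided pattern is taken from~\cite{mp}. Diagonalizing against~$\emptyset'$ one column at a time goes back to Jockusch~\cite{jockusch}, and is the method behind Miller's lower bound for the rainbow Ramsey theorem (see~\cite{rainbow}). The link between clopen tests and DNC functions is due to Greenberg and Miller~\cite{gm}. Our choice of columns is an instance of the correspondence between $\Pi^0_1(\emptyset')$ classes and cluster points of computable sequences, for which see Brattka, Gherardi and Marcone~\cite{bgm}.

\subsection{Preservation of hyperimmunities}

A function $b$ \emph{dominates} $h$ if $b(n) \geq h(n)$ for all~$n$. We call $h$ \emph{$Z$-hyperimmune} if no $Z$-computable function dominates it.

\begin{definition}
A problem $\Psf$ \emph{preserves $\omega$ hyperimmunities} if, whenever $h_0, h_1, \dots$ are $Z$-hyperimmune, each $Z$-computable instance of~$\Psf$ has a solution~$H$ such that all the $h_s$ are $H \oplus Z$-hyperimmune.
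\end{definition}

Patey~\cite{iterative}, building on Lerman, Solomon and Towsner~\cite{lst}, showed that $\EM$ has this property while $\RT^2_2$ does not. The third theorem locates the boundary. Its terminology is recalled in Section~\ref{sec:patterns}.

\begin{maintheorem}[Mimouni and Patey~\cite{mp}]\label{main:hyp}
For each pattern~$p$, the problem $\RT^2_2(p)$ preserves $\omega$ hyperimmunities exactly when some sub-pattern of~$p$ is both divergent and irreducible.
\end{maintheorem}

The proof in~\cite{mp} designs a notion of forcing for each divergent irreducible pattern. It needs a refined notion of avoidance, relative to a coloring of pairs and a coloring of points, together with combinatorial lemmas showing that this notion survives certain unions. Le Hou\'erou and Patey~\cite{lhp} then identified the patterns with no divergent irreducible sub-pattern as the separable permutations of Bose, Buss and Lubiw~\cite{bbl}, and combined this with Main Theorem~\ref{main:hyp}, which they quote from~\cite{mp}.

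We reverse this order, and use separability to prove the theorem. Instead of avoiding a given pattern, we build a \emph{separable set}. The only combinatorial fact required is then immediate: two separable sets joined in a single color have a separable union. With this invariant, Patey's argument for $\EM$~\cite{iterative} applies with transitive sets replaced by separable ones. The forcing argument is his; the simplification lies in the choice of the invariant. The converse uses the same coloring as in~\cite{mp}, with an induction on direct and skew sums like the one applied to linear orders in~\cite[Section~3]{lhp}. We do not treat the further results of~\cite{mp} on 2-dimensional hyperimmunity.

\subsection{Organization of the paper}

Section~\ref{sec:lower} contains the proofs of Main Theorems~\ref{main:dnc} and~\ref{main:measure}. Section~\ref{sec:patterns} introduces separable patterns and separable sets, which are used in Section~\ref{sec:hyp} to prove Main Theorem~\ref{main:hyp}.

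\section{Avoiding some pattern}\label{sec:lower}

Let $\mu$ be the uniform measure on~$\cs$, and let $\D_0, \D_1, \dots$ be a canonical listing of the clopen subclasses of~$\cs$, each given by a finite set of strings. We call $v$ a \emph{code} of~$\D_v$. A uniformly computable sequence $R_0, R_1, \dots \in \cs$ defines a computable coloring by
\[
f(x,y) = R_y(x) \qquad (x<y),
\]
and we refer to the $R_y$ as its \emph{columns}. A \emph{tail} of a set~$H$ is a set of the form $H \cap [t,\infty)$.

\begin{lemma}\label{lem:test}
Let $f$ be as above, and let $H$ be an infinite set avoiding some pattern. Then $H$ computes a sequence of codes of clopen classes $\C_0, \C_1, \dots$ such that, for each~$n$, we have $\mu(\C_n) \leq 2^{-n}$, and $R_y \in \C_n$ for all but finitely many $y \in H$.
\end{lemma}

\begin{proof}
Among the patterns avoided by some tail of~$H$, choose $p$ of least size, and replace $H$ by such a tail. The size of $p$ is $k+1$ for some $k \geq 1$. By minimality, every tail of~$H$ contains a copy of the restriction of~$p$ to $[k]^2$. Hence $H$ computes a sequence $F_0 < F_1 < \dots$ of such copies inside~$H$.

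Say that $R \in \cs$ \emph{completes} $F_j = \{x_0 < \dots < x_{k-1}\}$ if $R(x_i) = p(i,k)$ for all $i<k$. Let $\C_n$ consist of the $R$ which complete no $F_j$ with $j < n2^k$. As the $F_j$ are disjoint,
\[
\mu(\C_n) = (1-2^{-k})^{n2^k} \leq 2^{-n}.
\]
If $y \in H$ and $y > \max F_j$, then $R_y$ does not complete~$F_j$, for otherwise $F_j \cup \{y\}$ would be a copy of~$p$. So $R_y \in \C_n$ for all large $y \in H$.
\end{proof}

For the first lower bound, we make the columns eventually leave each small clopen class coded by a diagonal value $\Phi_e^{\emptyset'}(e)$.

\begin{proof}[Proof of Main Theorem~\ref{main:dnc}]
Let $\psi(e,y)$ be the output of $\Phi_e(e)$ when run for $y$ steps with the stage~$y$ approximation of~$\emptyset'$ as oracle, or $0$ if there is no output. If $\Phi_e^{\emptyset'}(e)\downarrow = v$, then $\psi(e,y) = v$ for all large~$y$. The clopen class
\[
\U_y = \bigcup \bigl\{ \D_{\psi(e,y)} : e \leq y \text{ and } \mu(\D_{\psi(e,y)}) \leq 2^{-e-2} \bigr\}
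\]
has measure at most~$1/2$. Let $R_y$ be the leftmost element of its complement. The $R_y$ are uniformly computable, so they define a computable coloring.

Let $H$ be an infinite set avoiding some pattern, and let $g(e)$ be the code of~$\C_{e+2}$ given by Lemma~\ref{lem:test}. Then $g \leq_T H$. If $\Phi_e^{\emptyset'}(e)\downarrow = g(e)$, then for all large~$y$ we have $\C_{e+2} \subseteq \U_y$, hence $R_y \notin \C_{e+2}$. This contradicts the lemma, so $g$ is $\emptyset'$-DNC.
\end{proof}

For the second lower bound, we make the columns converge to a random set. Recall that $A$ is \emph{$X$-random} if $A \notin \bigcap_n \V_n$ whenever $(\V_n)$ is a uniformly $\Sigma^0_1(X)$ sequence of classes with $\mu(\V_n) \leq 2^{-n}$, and \emph{random} if it is $\emptyset$-random. For each~$A$, almost every set is $A$-random, and there are random $\Delta^0_2$ sets, such as Chaitin's~$\Omega$. By van Lambalgen's theorem~\cite{vl}, if $A$ is random and $X$ is $A$-random, then $A$ is $X$-random. See Downey and Hirschfeldt~\cite[Chapter~6]{dh} for these facts.

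\begin{proof}[Proof of Main Theorem~\ref{main:measure}]
Let $A$ be a random $\Delta^0_2$ set, and take as columns a computable approximation $R_y \to A$. Suppose that $X$ computes an infinite set avoiding some pattern. Each class $\C_n$ of Lemma~\ref{lem:test} is closed and contains $R_y$ for infinitely many~$y$, so it contains~$A$. Thus $A$ is not $X$-random. By van Lambalgen's theorem, $X$ is not $A$-random, and the class of such $X$ is null.
\end{proof}

\begin{remark}
The appeal to van Lambalgen's theorem can be replaced by its usual short computation. Fix~$e$. Let $\C^X_n$ be the class coded by $\Phi_e^X(2n)$ if this converges and the class has measure at most $4^{-n}$, and let $\C^X_n = \emptyset$ otherwise. The classes $\V_n = \{ B : \mu\{X : B \in \C^X_n\} > 2^{-n} \}$ are uniformly $\Sigma^0_1$, and $\mu(\V_n) \leq 2^{-n}$ by Fubini's theorem and Markov's inequality. So $A \notin \V_n$ for infinitely many~$n$, and $\{X : A \in \bigcap_n \C^X_n\}$ is null. Each oracle $X$ considered in the proof above belongs to this null class for some~$e$.
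\end{remark}

\section{Separable patterns}\label{sec:patterns}

This section translates the condition in Main Theorem~\ref{main:hyp} into the form that we shall use. The following notions come from~\cite{mp}. Reducibility is expressed there as being a join of two patterns of size at least~2; we spell this out, writing $m$ for the vertex which they share.

\begin{definition}
A pattern $p$ of size~$\ell$ is \emph{convergent} if $p(x,\ell-1)$ does not depend on $x<\ell-1$, and \emph{divergent} if it does. It is \emph{reducible} if there is some $m$ with $0<m<\ell-1$ such that $p(x,y) = p(x,m)$ whenever $x<m<y<\ell$, and \emph{irreducible} if there is none.
\end{definition}

\begin{definition}
A pattern $p$ of size~$\ell$ \emph{splits at~$k$}, where $0<k<\ell$, if $p(x,y)$ takes the same value for all $x<k\leq y<\ell$. It is \emph{separable} if each of its sub-patterns of size at least~2 splits at some point.
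\end{definition}

The next lemma is a form of an observation of Le Hou\'erou and Patey~\cite[Section~2]{lhp}. We prove it directly, without the description of separable permutations by forbidden sub-patterns.

\begin{lemma}\label{lem:separable}
A pattern is separable if and only if none of its sub-patterns is both divergent and irreducible.
\end{lemma}

\begin{proof}
The pattern of size~1 is convergent. A pattern of size~$\ell$ which splits at~$k$ is convergent if $k = \ell-1$, and reducible with $m=k$ otherwise. This gives the forward implication.

Conversely, given a non-separable pattern, take a smallest sub-pattern~$q$ of size $\ell \geq 2$ which does not split. It is divergent, since it does not split at $\ell-1$. Suppose that $m$ witnesses that $q$ is reducible. By minimality, the restriction of $q$ to $\{0,\dots,m\}$ splits at some $k \leq m$. Since $q(x,y) = q(x,m)$ for $x<k$ and $y>m$, the pattern $q$ also splits at~$k$, a contradiction.
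\end{proof}

Now fix a coloring~$f$. Write $E \to F$ if $x<y$ for all $(x,y) \in E \times F$ and $f$ is constant on these pairs. This holds vacuously if $E$ or $F$ is empty.

\begin{definition}
A set $H \subseteq \NN$ is \emph{separable} if each finite subset of~$H$ with at least two elements can be written $E \cup F$, with $E$ and $F$ non-empty and $E \to F$.
\end{definition}

A separable set avoids every non-separable pattern. Subsets of separable sets are separable, and $f$ decides whether a given finite set is separable.

\begin{lemma}\label{lem:union}
If $E$ and $F$ are separable and $E \to F$, then $E \cup F$ is separable.
\end{lemma}

\begin{proof}
Let $S \subseteq E \cup F$ be finite. Either $S$ lies within $E$ or within~$F$, or else $S \cap E$ and $S \cap F$ are non-empty and $S \cap E \to S \cap F$.
\end{proof}

\section{Separable sets and hyperimmunities}\label{sec:hyp}

The two directions of Main Theorem~\ref{main:hyp} are Theorems~\ref{thm:preserve} and~\ref{thm:converse}. The first uses the relativized computably dominated basis theorem of Jockusch and Soare~\cite{js}: every non-empty $\Pi^0_1(W)$ subclass of~$\cs$ has a member~$g$ such that each $g \oplus W$-computable function is dominated by a $W$-computable one. For such a~$g$, every $W$-hyperimmune function is $g \oplus W$-hyperimmune.

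\begin{theorem}\label{thm:preserve}
Let $f : [\NN]^2 \to 2$ be $Z$-computable and let $h_0, h_1, \dots$ be $Z$-hyperimmune. There is an infinite separable set~$H$ such that all the $h_s$ are $H \oplus Z$-hyperimmune.
\end{theorem}

\begin{proof}
A \emph{condition} is a pair $(F,X)$, with $F$ finite, $X$ infinite and $F<X$, such that
\begin{itemize}
\item[(a)] $F \cup E$ is separable for every finite separable $E \subseteq X$;
\item[(b)] all the $h_s$ are $X \oplus Z$-hyperimmune.
\end{itemize}
For example, $(\emptyset,\NN)$ is a condition. A set $H$ \emph{satisfies} $(F,X)$ if it is separable and $F \subseteq H \subseteq F \cup X$. We extend conditions by a single rule, which is justified by Lemma~\ref{lem:union}:
\begin{itemize}
\item[$(*)$] If $E \subseteq X$ is finite and separable, $Y \subseteq X$ is infinite and has property~(b), and $E \to Y$, then $(F \cup E, Y)$ is a condition.
\end{itemize}
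Indeed, for each finite separable $E' \subseteq Y$, the set $E \cup E'$ is a separable subset of~$X$, so $F \cup E \cup E'$ is separable. In particular $F$ can always be enlarged: let $E = \{x\}$ with $x = \min X$, and let $Y = \{ y \in X : y>x,\ f(x,y) = i \}$ for an $i<2$ making this set infinite.

\smallskip
\textbf{Diagonalization.} Given a condition $(F,X)$ and $e,s \in \NN$, we find an extension such that, for every $H$ satisfying it, $\Phi_e^{H \oplus Z}$ is partial or does not dominate~$h_s$. The families
\[
\E_n = \bigl\{ E \subseteq X : E \text{ is finite and separable, and } \Phi_e^{(F \cup E) \oplus Z}(n)\downarrow \bigr\}
\]
are uniformly c.e.\ in $X \oplus Z$. Call a family of finite sets \emph{2-colorable} if some $g : \NN \to 2$ takes both values on each of its members.

\emph{Case 1: some $\E_n$ is 2-colorable.} The witnesses~$g$ form a non-empty $\Pi^0_1(X \oplus Z)$ class. By the basis theorem, choose one such that $h_0, h_1, \dots$ are $g \oplus X \oplus Z$-hyperimmune. Let $Y = X \cap g^{-1}(i)$ for an $i<2$ making this set infinite, and extend to $(F,Y)$. No subset of~$Y$ belongs to~$\E_n$. If $H$ satisfies $(F,Y)$, then $\Phi_e^{H \oplus Z}(n)\uparrow$, since otherwise $H \cap Y \cap [0,u]$ would belong to $\E_n$ for $u$ above the use.

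\emph{Case 2: no $\E_n$ is 2-colorable.} By compactness, each $\E_n$ has a finite subfamily~$\F_n$ which is not 2-colorable, and $X \oplus Z$ can find one by searching. So the function
\[
b(n) = \max \bigl\{ \Phi_e^{(F \cup E) \oplus Z}(n) : E \in \F_n \bigr\}
\]
is total and $X \oplus Z$-computable. By~(b), there is an $n$ with $b(n) < h_s(n)$. Let $m$ exceed the elements of all the $E \in \F_n$ and the uses of the corresponding computations. By the pigeonhole principle, there is some $g : [0,m] \to 2$ for which the $X \oplus Z$-computable set
\[
Y = \{ y \in X : y>m \text{ and } f(x,y) = g(x) \text{ for all } x \leq m \}
\]
is infinite. Since $\F_n$ is not 2-colorable, $g$ is constant on some $E \in \F_n$, and then $E \to Y$. Extend to $(F \cup E, Y)$ by~$(*)$. Any $H$ satisfying this condition agrees with $F \cup E$ on $[0,m]$, so $\Phi_e^{H \oplus Z}(n)\downarrow \leq b(n) < h_s(n)$.

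\smallskip
\textbf{Construction.} Starting from $(\emptyset,\NN)$, alternately enlarge~$F$ and diagonalize against the next pair $(e,s)$. Let $H$ be the union of the resulting sets~$F$. It is infinite, and it is separable because each $F$ is, by~(a). Therefore $H$ satisfies all the conditions of the sequence, and no total $\Phi_e^{H \oplus Z}$ dominates any~$h_s$.
\end{proof}

We turn to the converse. For $A \in \cs$ and $i<2$, put $A_i = \{x : A(x) = i\}$, and let $\pi_i(0) < \pi_i(1) < \dots$ enumerate~$A_i$. It is classical that there is a $\Delta^0_2$ set $A$ for which $\pi_0$ and $\pi_1$ are total and hyperimmune. To build one by finite extensions, consider each pair $(e,i)$ in turn. If $\sigma$ is the current string and $\emptyset'$ reports that $\Phi_e(|\sigma|)\downarrow = v$, append $v+1$ copies of the digit $1-i$, so that $\pi_i(|\sigma|) > v$. Fix such an~$A$, and a computable coloring $f$ with $\lim_y f(x,y) = A(x)$ for all~$x$.

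\begin{theorem}\label{thm:converse}
For this coloring, if $H$ is infinite and $\pi_0, \pi_1$ are $H$-hyperimmune, then every tail of~$H$ contains a copy of every separable pattern.
\end{theorem}

\begin{proof}
We argue by induction on the size of the separable pattern~$p$, the case of size~1 being trivial. Let $p$ split at~$k$ with color~$i$, and let $p_0$ and $p_1$ be the sub-patterns on the vertices $x<k$ and $x \geq k$, respectively. Both are separable. By the induction hypothesis, $H$ computes a sequence $F_0 < F_1 < \dots$ of copies of~$p_0$ inside the given tail. Some $F_n$ is included in~$A_i$, for otherwise $n \mapsto \max F_n$ would dominate~$\pi_{1-i}$. Choose $t > \max F_n$ such that $f(x,y) = i$ for all $x \in F_n$ and $y \geq t$. By the induction hypothesis again, $H \cap [t,\infty)$ contains a copy of~$p_1$. Its union with $F_n$ is a copy of~$p$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:hyp}]
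If $p$ has a divergent irreducible sub-pattern, then $p$ is not separable by Lemma~\ref{lem:separable}. Every separable set therefore avoids~$p$, and Theorem~\ref{thm:preserve} shows that $\RT^2_2(p)$ preserves $\omega$ hyperimmunities. Otherwise $p$ is separable. The coloring of Theorem~\ref{thm:converse} is then a computable instance of $\RT^2_2(p)$ with no solution relative to which $\pi_0$ and $\pi_1$ are both hyperimmune. So preservation fails, already for two functions.
\end{proof}

\end{document}
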